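\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Chow}{\operatorname{\mathbf{Chow}}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\cores}{\operatorname{cor}}
\renewcommand{\div}{\operatorname{div}}
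\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ur}{{\operatorname{ur}}}
\newcommand{\nor}{{\operatorname{nor}}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\begin{document}

\title[Zero-cycles and unramified cohomology]
{Zero-cycles and unramified cohomology\\ over field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn asked whether the torsion order of a smooth projective variety
is computed by its unramified cohomology over all extensions of the base field.
We prove this for smooth cubic hypersurfaces of every dimension $\ge 2$
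over an algebraically closed field of characteristic zero.
In particular, such a cubic is universally $\CH_0$-trivial
if and only if its unramified cohomology is universally trivial.
This follows from a theorem on arbitrary smooth projective varieties:
a zero-cycle orthogonal to all unramified classes over all field extensions
comes, modulo $2$, from a one-cycle on the Hilbert square.
We also show that Schreieder's lower bounds for the torsion order of
very general hypersurfaces are realized by unramified classes
on the smooth hypersurfaces themselves, over a larger field.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$ of characteristic zero.
Its \emph{torsion order} $\Tor(X)$ is the order of the generic point in
$\CH_0(X_{k(X)})/\CH_0(X)$.
Let $\Tor_\ur(X)$ be the least common multiple of the exponents of the groups
\[
\Coker\bigl(H^i(E,\Q/\Z(i-1)) \to H^i_\ur(X_E,\Q/\Z(i-1))\bigr)
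\]
for all $i$ and all field extensions $E/k$.
(Either number is $0$ by convention if it is not finite.)
Then $\Tor_\ur(X)$ divides $\Tor(X)$, and Kahn asked whether they are always equal
\cite[Question 3.5]{K}.

The answer is yes if Galois cohomology is replaced by the collection of all
cycle modules, by Merkurjev's work \cite{Me};
the cycle module used there is built from the zero-cycles of $X$ itself.
For surfaces of finite torsion order over an algebraically closed field,
Kahn proved the equality.
Sato and Yamazaki \cite[Theorem 1.2]{SY} then showed that unramified cohomology
detects every morphism of normalized birational motives to such a surface,
and asked whether it is faithful on all torsion objects \cite[Problem 7.7]{SY}.
Both proofs use that zero-cycles on a surface have codimension two.
In higher dimension one cannot dispense with the extensions $E/k$,
as Voisin's threefolds show \cite{V1},
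and one needs a way to construct unramified classes from a given zero-cycle.
We give such a construction.

\subsection{Detection of zero-cycles}
Let $X^{[2]}$ be the Hilbert scheme of subschemes of length two,
$\varpi : \wt{X} \to X^{[2]}$ the universal family,
and $u : \wt{X} \to X$ the projection.
Put $\delta := -c_1(\varpi_*\sO)$ and define
\begin{equation}\label{eq:rho}
\rho_X : \CH_1(X^{[2]}) \to \CH_0(X),
\qquad \rho_X(\gamma) := u_*\varpi^*(\delta \cdot \gamma).
\end{equation}
For a curve $\gamma$ in general position,
this is the image in $X$ of the ramification divisor of
the double cover $\varpi^{-1}(\gamma) \to \gamma$.

\begin{theorem}[Theorem \ref{thm:detect}]\label{thm:A}
Suppose that $z \in \CH_0(X)$ does not belong to $2\CH_0(X)+\Im(\rho_X)$.
Then there are a finitely generated extension $E/k$, an integer $i$,
and $\beta \in H^i_\ur(X_E,\Z/2)$ such that
$\langle z_E,\beta\rangle \ne 0$ in $H^i(E,\Z/2)$.
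\end{theorem}

There is no assumption on the dimension or the geometry of $X$,
and $z$ may have trivial class in \'etale cohomology.

\subsection{Cubic hypersurfaces}
For a cubic hypersurface, $\rho_X$ turns out to vanish modulo $2$.
This leads to a complete answer to Kahn's question
and to an analogue of the theorem of Sato and Yamazaki.

\begin{theorem}[Theorem \ref{thm:cubic}, Corollary \ref{cor:faithful}]\label{thm:B}
Let $X$ be a smooth cubic hypersurface of dimension $\ge 2$ over $k$.
\begin{enumerate}
\item Every non-zero element of $\CH_0(X)/2$ pairs non-trivially
with an unramified class over some extension of $k$.
\item If $X$ contains a line, e.g.\ if $k$ is algebraically closed, then
$\Tor_\ur(X)=\Tor(X)$. In this case $X$ is universally $\CH_0$-trivial if and only if
$H^i(E,\Z/2) \to H^i_\ur(X_E,\Z/2)$ is surjective for all $i$ and $E/k$.
\item Suppose that $k$ is algebraically closed.
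If a correspondence $T \to X$ carries unramified classes to constant classes
over every extension of $k$, then it is zero as a morphism of
normalized birational motives.
\end{enumerate}
\end{theorem}

Auel, Colliot-Th\'el\`ene and Parimala \cite{ACP} studied
universal unramified cohomology as a possible obstruction to
the rationality of cubic fourfolds,
and Voisin \cite{V1} proved that it is trivial in degree three for all of them.
By (2), all degrees together give exactly the same obstruction as
the integral decomposition of the diagonal.

\subsection{Norm groups and symbols}
For a projective $k$-scheme $D$, let $\Nm(D) \subset k^\times$ be the subgroup
generated by the squares and by the norms from the residue fields of
the closed points of $D$.
If $\alpha \in H^n(k,\Z/2)$ vanishes at all points of $D$,
then $\alpha \cup (a)=0$ for every $a \in \Nm(D)$.
The main ingredient of Theorem \ref{thm:A} is a converse.

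\begin{theorem}[Theorem \ref{thm:norm}]\label{thm:N}
Let $D$ be smooth, projective and equidimensional over $k$,
and let $a \in k^\times \setminus \Nm(D)$.
Then there are a finitely generated extension $E/k$ and a symbol
$\alpha \in H^n(E,\Z/2)$ which vanishes at all points of $D_E$ and satisfies
$\alpha \cup (a) \ne 0$.
\end{theorem}

The closest earlier results concern degrees of closed points instead of norms.
Hoffmann \cite{H} embedded any anisotropic quadratic form in an anisotropic
Pfister form over an extension field,
and Vishik \cite{Vi} showed that any projective variety without
points of odd degree kills a non-zero symbol over an extension field.
As in Hoffmann's work, our $E$ is the function field of a variety of
embeddings into a generic Pfister form.
To prove the non-vanishing, we combine Milnor operations,
used as in \cite{Voe, OVV}, with a stratification of this variety.

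\subsection{Hypersurfaces of higher degree}
By an independent argument, we lift unramified classes from
a degenerate fibre to the generic fibre,
after a field extension and multiplication by a symbol (Theorem \ref{thm:lift}).
Applied to Schreieder's degenerations, this gives the following result.
He proved the corresponding statement for $\Tor(X)$ in \cite{S}.

\begin{theorem}[Corollary \ref{cor:hyp}]\label{thm:C}
Let $X \subset \P^{n+1}_\C$ be a very general hypersurface of degree $d$,
with $n \ge 3$.
Then every positive integer $m \le d-\log_2 n$ divides $\Tor_\ur(X)$.
\end{theorem}

\subsection{A remark on the general case}
We do not settle Kahn's question for all varieties.
Theorem \ref{thm:A} concerns only the prime $2$,
and it says nothing about $\Im(\rho_X)$, which can be non-zero modulo $2$.
Nor do we decide whether a very general cubic fourfold is
universally $\CH_0$-trivial.

\subsection*{Organization of the paper}
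In \S\ref{sect:prel} we collect facts on Pfister quadrics.
The variety of embeddings is studied in \S\ref{sect:emb},
and Theorem \ref{thm:N} is deduced in \S\ref{sect:norm}.
In \S\ref{sect:generic} we relate zero-cycles to the norm group of
a generic quadric section.
Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sect:main},
and Theorem \ref{thm:C} in \S\ref{sect:deg}.

\subsection*{Notations and conventions}
\begin{itemize}
\item All fields have characteristic zero. Varieties are geometrically integral.
\item Cohomology has coefficients in $\Z/2$, except in \S\ref{sect:deg}.
We put $\Ch:=\CH/2$.
\item $(a_1,\dots,a_n) \in H^n(E)$ is the symbol of $a_1,\dots,a_n \in E^\times$.
\item $D^{[e]}$ is the Hilbert scheme of subschemes of length $e$ of $D$.
For $e \le 2$ it is smooth if $D$ is.
\item $\P(W)$ is the space of lines in a vector space $W$.
\end{itemize}

\section{Preliminaries}\label{sect:prel}

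\subsection{Unramified cohomology}
We refer to \cite{CT, R}.
For a smooth variety $X$, the group $H^i_\ur(X)$ consists of the classes in
$H^i(k(X))$ whose residues at all points of codimension one vanish.
Such a class $\beta$ extends uniquely to each local ring of $X$,
so it has a value $\beta(x) \in H^i(k(x))$ at each point $x$.
If $X$ is projective, then
$\langle x,\beta\rangle := \cores_{k(x)/k}\beta(x)$ defines a pairing
\[ \CH_0(X) \times H^i_\ur(X) \to H^i(k), \]
compatible with correspondences.
By the norm residue isomorphism theorem,
$H^i(E,\mu_m^{\otimes(i-1)}) \to H^i(E,\Q/\Z(i-1))$ is injective for every field $E$.
We may therefore use finite coefficients to bound $\Tor_\ur(X)$ from below.

\subsection{Motivic cohomology}
We write $H^{i,j}$ for motivic cohomology.
Besides homotopy invariance, proper push-forward and localization,
we use the following facts for a smooth $k$-scheme $T$.
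\begin{enumerate}
\item[(M1)] $H^{2j,j}(T)=\Ch^j(T)$, and $H^{i,j}(T)=0$ for $i>2j$.
Removing a closed subset of codimension $>j$ does not change $H^{*,j}(T)$.
\item[(M2)] If $T$ is projective of pure dimension $d$, the image of
$H^{2d+1,d+1}(T) \to H^{1,1}(k)$ is $\Nm(T)/k^{\times 2}$.
\item[(M3)] The map $H^{i,j}(T) \to H^i_\et(T)$ is bijective for $i \le j$.
For $i=j+1$ it is injective, and its image consists of the classes which
vanish at the generic points.
The same holds for smooth simplicial schemes,
with the generic points of the term of degree zero \cite[\S\S 6--7]{Voe}.
\end{enumerate}

\subsection{Pfister quadrics}

\begin{setting}\label{set:pf}
Let $n \ge 2$, $N:=2^{n-1}$ and $b:=N-1$.
Put $K:=k(t_1,\dots,t_n)$ and $\alpha:=(t_1,\dots,t_n) \ne 0$.
Let $(V,q)$ be the Pfister form of $\alpha$; it has dimension $2N$.
Let $R$ be the $b$-dimensional projective quadric defined by
$\langle\!\langle t_1,\dots,t_{n-1}\rangle\!\rangle \perp \langle -t_n\rangle$,
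and $\sX$ its \v{C}ech simplicial scheme.
Let $S$ be the affine Pfister quadric, that is,
the complement in $\{q=0\}$ of the quadric of the pure part of $q$.
\end{setting}

Over any extension of $K$, the vanishing of $\alpha$,
the isotropy of $q$, the hyperbolicity of $q$,
and the existence of a point of $R$ are equivalent.
Let $M$ be the Rost motive of $\alpha$, a direct summand of the motive of $R$.
We recall four results.
\begin{enumerate}
\item[(P1)] There is $\mu \in H^{2b+1,b}(\sX)$ such that,
for every smooth $T$ over $K$, we have a long exact sequence
\begin{multline*}
\cdots \to H^{i+2b,j+b}(T \otimes M) \to H^{i,j}(T \times \sX) \\
\overset{\mu}{\to} H^{i+2b+1,j+b}(T \times \sX)
\to H^{i+2b+1,j+b}(T \otimes M) \to \cdots.
\end{multline*}
The first map factors through the push-forward
$H^{i+2b,j+b}(T \times R) \to H^{i,j}(T)$
\cite[Theorems 4.3 and 4.4]{Voe}.
\item[(P2)] Let $\wt{\sX}$ be the cone of $\sX_+ \to (\Spec K)_+$.
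For $0 \le i \le n-1$, the Milnor operation $Q_i$,
of bidegree $(2^{i+1}-1,2^i-1)$, is an exact differential on
$\wt{H}^{*,*}(\wt{\sX})$ \cite[\S 3]{Voe}.
\item[(P3)] For every $E/K$ we have $H^{i,j}(\sX_E)=0$ if $i>j$ and $j \le n-2$.
This is part of the computation of $H^{*,*}(\sX_E)$ in \cite{MS}.
\item[(P4)] The motive of $S$ is isomorphic to $M$ \cite[\S 4]{PS}.
\end{enumerate}

\begin{lemma}\label{lem:low}
For $T$ smooth over $K$ and $j \le n-2$, the map
$H^{*,j}(T) \to H^{*,j}(T \otimes M)$ is bijective.
\end{lemma}
\begin{proof}
Since $j<b$, (P1) identifies the target with $H^{*,j}(T \times \sX)$.
The coniveau spectral sequence of $T$ reduces us to the case
where $T$ is the spectrum of a field, which follows from (M3) and (P3).
\end{proof}

\begin{lemma}\label{lem:mu}
Let $B$ be a smooth variety over $K$ and $a \in K^\times$.
If $\alpha \cup (a)$ vanishes over $K(B)$,
then $\mu^2 \cup (a)=0$ in $H^{4b+3,2b+1}(B \times \sX)$.
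\end{lemma}
\begin{proof}
The projection $\sX \to \Spec K$ is an isomorphism on \'etale cohomology.
By (M3), $\alpha$ comes from a class $\wt{\alpha} \in H^{n,n-1}(\sX)$.
Its boundary $\gamma \in \wt{H}^{n+1,n-1}(\wt{\sX})$ is non-zero,
since $H^{n,n-1}(K)=0$.
For $0 \le i \le n-1$, a class whose image under $Q_i$ is
$Q_{i-1}\cdots Q_0\gamma$ would lie in $\wt{H}^{n-i,n-i-1}(\wt{\sX})$,
which is zero by (M3).
By (P2) and induction on $i$, we get $Q_{n-1}\cdots Q_0\gamma \ne 0$.
Now (P1) and (M1) show that $H^{4b+2,2b}(\sX)$ is generated by $\mu^2$. Hence
\[ Q_{n-1}\cdots Q_0\wt{\alpha}=\mu^2. \]

By the hypothesis and (M3), $\alpha \cup (a)$ comes from a class
$c \in H^{n+1,n}(B)$, and $c=\wt{\alpha} \cup (a)$ on $B \times \sX$.
The $Q_i$ are bistable, so they commute with multiplication by $(a)$.
Thus $\mu^2 \cup (a)$ is the pull-back of
$Q_{n-1}\cdots Q_0c \in H^{4b+3,2b+1}(B)$, and this group is zero by (M1).
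\end{proof}

\section{Embeddings into a Pfister quadric}\label{sect:emb}

\begin{setting}\label{set:D}
Let $D \subset \Proj k[\mathbf{x}]$ be smooth and projective of pure dimension $d$,
with homogeneous ideal $J$.
Fix $r \ge 2$ such that $J$ is generated in degrees $\le r$.
Let $W$ be the dual of $k[\mathbf{x}]_r$,
and regard $D$ as a subscheme of $\P(W)$ by the Veronese embedding.
Let $I \subset \Sym^2W^*$ be the space of quadrics containing $D$.
Then $D$ is defined by $I$ and contains no line over any extension of $k$, and
$\Sym^2W^*/I=k[\mathbf{x}]_{2r}/J_{2r}$.
Put $w:=\dim W$ and $\epsilon:=\dim \Sym^2W^*/I \le w^2$.
In Setting \ref{set:pf}, we take $n$ so large that
\[ n \ge 2d+3, \qquad N>10(w^2+d+n). \]
In this section $D$, $W$ and $I$ are extended to $K$ without change of notation.
\end{setting}

\subsection{The variety of embeddings}
We define
\[ B:=\{\phi \in \Hom(W,V) \mid \phi \text{ is injective and } q\circ\phi \in I\}. \]
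The map $\phi \mapsto q\circ\phi \in \Sym^2W^*$ is smooth at injective $\phi$.
Hence $B$ is smooth over $K$ of pure dimension $2Nw-\epsilon$.
Each $\phi \in B$ maps $D$ into the quadric $\{q=0\}$, so that
\begin{equation}\label{eq:split}
\alpha \text{ vanishes at every point of } B \times D.
\end{equation}

For a subspace $\Lambda$ of $W$, defined over any extension field, we put
\[ e(\Lambda):=\dim\Coker(I \to \Sym^2\Lambda^*). \]

\begin{lemma}\label{lem:length}
If $\dim\Lambda \le 2$, then $e(\Lambda)$ is the length of $\P(\Lambda) \cap D$,
and it is at most two.
\end{lemma}
\begin{proof}
We may work over an algebraically closed field, which we denote by $k$.
As $D$ is defined by $I$ and contains no line,
we only have to exclude that $\dim\Lambda=2$ and
$I$ restricts to a pencil without base points on $\P(\Lambda)$.
In that case there is $\xi \in \Sym^2\Lambda$ of rank two orthogonal to $I$.
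View $\xi$ as a linear form on $k[\mathbf{x}]_{2r}/J_{2r}$,
and let $A$ be the associated graded Gorenstein quotient of $k[\mathbf{x}]/J$.
Then $A_r=\Lambda^*$ and $A_j \cong A_{2r-j}^*$.
Macaulay's bound gives $\dim A_j \le 2$ for $j \ge r$, hence for all $j$.
So $A$ is a quotient of the homogeneous coordinate ring $k[x,y]/(f)$
of a subscheme $\zeta$ of length two, and the two rings agree in degree $r$.
It follows that $\zeta$ spans $\P(\Lambda)$ and that $J_r$ vanishes on $\zeta$.
Thus $\zeta \subset \P(\Lambda) \cap D$, a contradiction.
\end{proof}

\subsection{A stratification}\label{sect:strat}
Let $Y$ be a smooth variety over an extension of $K$,
equipped with a Lagrangian subbundle $U \subset V \otimes \sO_Y$.
Let $H \to Y$ be the vector bundle of linear maps $s : W \to V/U$,
and let $\sigma : B_Y \to H$ be the obvious morphism.
For $e=0,1,2$ we define open subsets
\[
H^{\le e}:=\{s \mid \dim\ker s \le 2,\ e(\ker s) \le e\},
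\qquad B^{\le e}:=\sigma^{-1}(H^{\le e}),
\]
and we let both be empty for $e=-1$. We also define reduced closed subschemes
\[
Z_e:=\{(s,\zeta) \mid \zeta \subset \P(\ker s)\} \subset H^{\le e} \times D^{[e]},
\qquad
\Gamma_e:=\sigma^{-1}(Z_e) \subset B^{\le e} \times D^{[e]}.
\]

\begin{lemma}\label{lem:strat}
\begin{enumerate}
\item $Z_e$ is open in a vector bundle over $Y \times D^{[e]}$,
and has codimension $eN$ in $H \times D^{[e]}$.
\item $\Gamma_e$ is open in an affine space bundle over $Z_e$,
and has codimension $eb$ in $B_Y \times D^{[e]}$.
For $e=0$, its complement in this bundle has codimension $>N$.
\item The projections identify $Z_e$ with $H^{\le e} \setminus H^{\le e-1}$,
and $\Gamma_e$ with $B^{\le e} \setminus B^{\le e-1}$.
\item The complements of $H^{\le 2}$ in $H$ and of $B^{\le 2}$ in $B_Y$
have codimension at least $3(N-w)$.
\end{enumerate}
In particular, $B$ is geometrically integral.
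\end{lemma}
\begin{proof}
A subscheme of length $e \le 2$ spans an $e$-dimensional subspace of $W$,
whence (1).

Locally on $Y$, choose a Lagrangian complement of $U$ and write $\phi=(s',s)$.
Then $q\circ\phi=\langle s',s\rangle$ is linear in $s'$.
As $s'$ varies, it runs through all quadrics vanishing on $\ker s$.
Therefore $q\circ\phi \in I$ is a linear system in $s'$ of rank $\epsilon-e(\ker s)$.
Over $Z_e$ its solutions form an affine space bundle of rank $Nw-\epsilon+e$.
Since the non-injective maps have codimension $2N-w+1$ in $\Hom(W,V)$,
we obtain (2).

By Lemma \ref{lem:length}, each fibre of the proper map $Z_e \to H^{\le e}$
is contained in the Hilbert scheme of $e$ points of a scheme of length $\le e$.
The latter is empty or a reduced rational point.
So this map is a closed immersion, and (3) follows.

The locus $\dim\ker s=l$ has codimension $l(N-w+l)$ in $H$,
and $e(\ker s) \le l(l+1)/2$ on it. This proves (4).
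The last assertion holds because $\Gamma_0$ is dense in $B_Y$.
\end{proof}

\subsection{Two cohomology groups}
Let $P$ be one of the two components of the variety of
Lagrangian subspaces of $(V,q)$.
Over any field $E$ splitting $\alpha$, it is a split projective homogeneous variety.
Hence it has a rational point, and $\deg : \Ch_0(P_E) \to \Z/2$ is bijective.

\begin{proposition}\label{prop:chow}
We have $H^{4b+2,2b+1}(B \otimes M)=0$.
\end{proposition}
\begin{proof}
By (P4) we must show $\Ch^{2b+1}(B \times S)=0$.
Apply \S\ref{sect:strat} to $Y=P$, and let
$\Theta_e^P \in \Ch^{eb}(B \times P \times D^{[e]})$
be the class of the closure of $\Gamma_e$.

Let $U \in P(E)$ for a field $E/K$.
The pull-back of $\Theta_e^P$ to $U$ defines a map
$\Theta_{e,U} : \Ch^*(D^{[e]}_E) \to \Ch^*(B_E)$.
We claim that
\begin{equation}\label{eq:gen}
\Ch^j(B_E) \subset \textstyle\sum_{e=0}^2 \Im(\Theta_{e,U})
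\qquad \text{for } j \le 2b+1.
\end{equation}
Consider the strata for $Y=\Spec E$.
Since the universal $\Gamma_e$ is smooth over $P$,
the restriction of $\Theta_{e,U}(\gamma)$ to $B^{\le e}$ is obtained by
pulling $\gamma$ back to $\Gamma_e$ and pushing it forward to $B^{\le e}$.
This pull-back is surjective by Lemma \ref{lem:strat} (1), (2).
By (3) and the localization sequence, we can modify any class successively
by elements of $\Im(\Theta_{e,U})$, $e=0,1,2$, so that it vanishes on $B^{\le e}$.
Now (4) proves \eqref{eq:gen}.

There is a rational map $S \dashrightarrow P$.
Composing $\Theta_e^P$ with the closure of its graph, we get
$\Theta_e \in \Ch^{eb}(B \times S \times D^{[e]})$.
At any point $y \in S$ the class of this closure restricts to
a zero-cycle of degree one on $P_{K(y)}$, hence to the class of a rational point $U$.
So $\Theta_e$ induces $\Theta_{e,U}$ on the fibre over $y$.
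It follows that the map
\begin{equation}\label{eq:surj}
(\Theta_e)_e : \bigoplus_{e=0}^2 \Ch^{2b+1-eb+ed}(D^{[e]} \times S)
\to \Ch^{2b+1}(B \times S)
\end{equation}
is surjective.
Indeed, take a cycle lying over the closure of $y$,
express its fibre over $y$ by \eqref{eq:gen},
and take the closures of the resulting cycles on $D^{[e]}_{K(y)}$.
After subtracting their images we are left with a class supported over
a smaller closed subset of $S$, and we conclude by noetherian induction.

By (P4), we may replace $S$ by $M$ in the source of \eqref{eq:surj}.
The terms with $e=0,1$ vanish since they are summands of
$\Ch^{2b+1}(R)$ and $\Ch^{b+d+1}(D \times R)$.
The term with $e=2$ is $\Ch^{2d+1}(D^{[2]})=0$ by Lemma \ref{lem:low}.
\end{proof}

From now on, $Y$ is a smooth projective variety with
a birational morphism to $R$ and a morphism to $P$.
It exists by resolution of a rational map $R \dashrightarrow P$.
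Note that $\dim Y=b<N$.

\begin{proposition}\label{prop:linear}
\begin{enumerate}
\item The map $H^{2d+1,d+1}(D) \to H^{2d+1,d+1}(B \times D)$ is bijective.
\item Every element of $H^{2N-1,N}(B \times Y)$ is the sum of
a pull-back from $Y$ and a push-forward from $B \times Y \times D$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{lem:strat}, the complements of $Z_0$ in $H$ and
of $\Gamma_0$ in $B_Y$ have codimension $\ge b-d$.
By (M1) and homotopy invariance,
$H^{*,d+1}(Y \times D) \to H^{*,d+1}(B \times Y \times D)$ is bijective.
Since $M$ is a direct summand of the motive of $Y$,
the same holds with $M$ in place of $Y$.
Now apply Lemma \ref{lem:low} to $D$ and to $B \times D$.

(2) By Lemma \ref{lem:strat} and (M1), in weights $\le N+d$ we may replace
$H$ by $H^{\le 1}$ and $B_Y$ by $B^{\le 1}$.
We write $p$ for all projections forgetting the factor $D$.
By Lemma \ref{lem:strat} (3), $p_*$ preserves residues along $Z_1$ and along $\Gamma_1$.

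Let $c \in H^{2N-1,N}(B^{\le 1})$.
By Lemma \ref{lem:strat} (2), we have $c|_{\Gamma_0}=\sigma^*c_0$
with $c_0 \in H^{2N-1,N}(Z_0)$.
Let $\partial c_0 \in \Ch^d(Z_1)$ be its residue.
In the localization sequence
\[
H^{2N+2d-1,N+d}\bigl((H^{\le 1} \times D) \setminus Z_1\bigr)
\to \Ch^d(Z_1) \to \Ch^{N+d}(H^{\le 1} \times D),
\]
the last term is $\Ch^{N+d}(Y \times D)=0$.
Choose $\wt{c}_0$ in the first term with residue $\partial c_0$.
The class $c_0-p_*\wt{c}_0$ on $Z_0$ has no residue,
so it is the pull-back of some $c_1 \in H^{2N-1,N}(Y)$.

The class $\sigma^*\wt{c}_0$ is defined on $(B^{\le 1} \times D) \setminus \Gamma_1$.
Its residue along $\Gamma_1$ is that of
$p_*\sigma^*\wt{c}_0=(c-c_1)|_{\Gamma_0}$, which is zero.
Hence it extends to a class $\wt{c}$ on $B^{\le 1} \times D$.
Then $c-c_1-p_*\wt{c}$ vanishes on $\Gamma_0$.
So it is a push-forward from $\Gamma_1$, and therefore from $B^{\le 1} \times D$.
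\end{proof}

\section{Norm groups}\label{sect:norm}

\begin{theorem}\label{thm:norm}
Let $D$, $\alpha$ and $B$ be as in \S\ref{sect:emb}, and put $E:=K(B)$.
Then $\alpha$ vanishes at all points of $D_E$,
and $\alpha \cup (a) \ne 0$ in $H^{n+1}(E)$ for every
$a \in k^\times \setminus \Nm(D)$.
\end{theorem}
\begin{proof}
The first assertion is \eqref{eq:split}.
Let $a \in k^\times$ and suppose $\alpha \cup (a)=0$ over $E$.
By Lemma \ref{lem:mu}, $\mu^2 \cup (a)=0$ on $B \times \sX$.
By (P1) and Proposition \ref{prop:chow},
multiplication by $\mu$ is injective on $H^{2b+2,b+1}(B \times \sX)$.
Hence $\mu \cup (a)=0$.

We have $H^{1,1}(B \times \sX)=H^{1,1}(B)$ by (M3).
A second application of (P1) shows that $(a) \in H^{1,1}(B)$ is
the push-forward of a class in $H^{2N-1,N}(B \times R)$,
hence of a class in $H^{2N-1,N}(B \times Y)$.
By Proposition \ref{prop:linear} and (M2), we get
\[ (a)=(a_1)+(a_2), \qquad a_1 \in \Nm(Y),\quad a_2 \in \Nm(D_K). \]
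This holds in $H^{1,1}(B)$, and so in $H^1(K)$, because $B$ is geometrically integral.

As $\alpha$ vanishes at the points of $Y$, we have $\alpha \cup (a_1)=0$.
Thus $\alpha \cup (a) \in H^{n+1}(K)$ is a sum of corestrictions from
finite extensions over which $D$ has a point.
Since $D$ is proper, this property is inherited by the residue at
a discrete valuation trivial on $k$.
Taking residues successively at $t_n=0,\dots,t_1=0$,
we find that $(a) \in H^1(k)$ has the same property.
This means $a \in \Nm(D)$.
\end{proof}

\section{The generic quadric section}\label{sect:generic}

Let $X$ be a smooth projective variety of positive dimension over $k$,
with a very ample line bundle $\sO(1)$ of class $h$.
We use the notation of \eqref{eq:rho} and put $\sE_i:=\varpi_*u^*\sO(i)$.
This is a bundle of rank two on $X^{[2]}$, with
\begin{equation}\label{eq:c1}
c_1(\sE_i)=i\eta-\delta, \qquad \eta:=\varpi_*u^*h.
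\end{equation}

Let $\P$ be the complete linear system of $\sO(2)$, of dimension $m$.
Let $\sD \subset \P \times X$ be the universal divisor,
with projections $\pi : \sD \to \P$ and $p : \sD \to X$.
Its generic fibre $D$ is smooth over $F:=k(\P)$,
and is defined by $g=g_0+\sum y_ig_i$,
where $(g_i)$ is a basis of $H^0(X,\sO(2))$ and $y_i$ are affine coordinates on $\P$.

Let $z=\sum n_x[x]$ be a zero-cycle on $X$.
Choose $\ell \in H^0(X,\sO(1))$ with no zero on its support, and set
\[
f:=g/\ell^2 \in F(X)^\times, \qquad
f(z):=\prod_x N_{F(x)/F}(f(x))^{n_x} \in F^\times.
\]

\begin{proposition}\label{prop:generic}
If $\deg z$ is even and $f(z) \in \Nm(D)$,
then $z \in 2\CH_0(X)+\Im(\rho_X)$.
\end{proposition}
\begin{proof}
Let $\lambda$ be the hyperplane class of $\P$, and define
\[
c : \CH_{m-1}(\sD) \to \CH_0(X)/(2\CH_0(X)+\Im(\rho_X)),
\qquad c(\xi):=p_*(\lambda^{m-1}\xi).
\]
As $p$ is a bundle of hyperplanes of $\P$, we have $c(p^*z)=z$.
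Since $\deg z$ is even, $\div f(z) \equiv \pi_*p^*z \pmod 2$ as cycles on $\P$.
By hypothesis $f(z)$ is, up to a square, a product of norms of rational functions
$v_i$ on $m$-dimensional integral subschemes of $\sD$.
The cycle $\xi:=p^*z-\sum\div(v_i)$ then satisfies
$c(\xi)=z$, and $\pi_*\xi \equiv 0 \pmod 2$ as a cycle.

The map $c$ kills the components of $\xi$ whose image in $\P$ has dimension $<m-1$.
We reduce the remaining coefficients modulo $2$
and group the components according to their images.
It then suffices to prove $c(\ol{T})=0$,
where $T$ is a reduced finite subscheme of even degree
in the fibre of $\pi$ over a point $y \in \P$ of codimension one.

Let $\sD' \subset \P \times X^{[2]}$ be the variety of pairs
consisting of a divisor and a subscheme of length two contained in it.
The unordered pairs of distinct geometric points of $T$
form a finite \'etale $k(y)$-scheme.
Its closure $\gamma'$ in $\sD'$ is a cycle of dimension $m-1$.
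Each point of $T$ lies in $\deg T-1$ pairs, and this number is odd. Hence
\[ c(\ol{T})=u_*\varpi^*p'_*(\lambda^{m-1}\gamma'), \]
where $p' : \sD' \to X^{[2]}$ is the projection.
Now $p'$ is the projective bundle of the kernel of the surjection
$H^0(X,\sO(2)) \otimes \sO \to \sE_2$.
So we can write $\gamma'=\sum_{i \ge 1}\lambda^{i-1}p'^*\gamma_i$
with $\gamma_i \in \CH_i(X^{[2]})$, and we have
$p'_*(\lambda^{m-2+i})=c_i(\sE_2)$. Therefore
\[ p'_*(\lambda^{m-1}\gamma')=c_1(\sE_2)\gamma_1+c_2(\sE_2)\gamma_2. \]
By \eqref{eq:c1}, the first term contributes $\rho_X(\gamma_1)$ modulo $2$.
The second contributes zero: $\varpi^*\sE_2$ has $u^*\sO(2)$ as a quotient,
so that $\varpi^*c_2(\sE_2)$ is divisible by $2$.
\end{proof}

\section{Main results}\label{sect:main}

\subsection{Detection of zero-cycles}

\begin{theorem}\label{thm:detect}
Let $X$ be a smooth projective variety over $k$, and let
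$z \in \CH_0(X)$ lie outside $2\CH_0(X)+\Im(\rho_X)$.
Then $\langle z_E,\beta\rangle \ne 0$ for some finitely generated $E/k$
and some $\beta \in H^*_\ur(X_E)$.
If $\deg z$ is even, one can take $\beta=\alpha \cup (f)$,
where $\alpha$ is a symbol over $E$ and $f \in E(X)^\times$.
\end{theorem}
\begin{proof}
If $\deg z$ is odd, take $\beta=1 \in H^0_\ur(X)$.
Otherwise let $F$, $D$ and $f$ be as in \S\ref{sect:generic}.
Proposition \ref{prop:generic} gives $f(z) \notin \Nm(D)$.
Theorem \ref{thm:norm}, applied over $F$, provides $E/F$ and a symbol $\alpha$
which vanishes at the points of $D_E$ and satisfies $\alpha \cup (f(z)) \ne 0$.
Since $\div f \equiv D \pmod 2$, the class $\beta:=\alpha \cup (f)$
has no residues on $X_E$.
The projection formula gives $\langle z_E,\beta\rangle=\alpha \cup (f(z))$.
\end{proof}

\subsection{Cubic hypersurfaces}
We use the third point of intersection of a secant line,
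as in the study of $X^{[2]}$ by Galkin--Shinder \cite{GS} and Voisin \cite{V2}.

\begin{proposition}\label{prop:cubic}
If $i : X \hookrightarrow \P^{n+1}$ is a smooth cubic hypersurface with $n \ge 2$,
then $\Im(\rho_X) \subset 2\CH_0(X)$.
\end{proposition}
\begin{proof}
Let $\Omega \subset X^{[2]}$ be the open set of those $\zeta$
for which the line spanned by $\zeta$ is not contained in $X$.
The lines on $X$ form a family of dimension $2n-4$,
so the complement of $\Omega$ has codimension two.
By the moving lemma it suffices to treat a complete curve $\gamma \subset \Omega$.

On the universal line over $\Omega$, the cubic equation cuts out $\wt{X}+T$,
where $T$ is the graph of a morphism $t : \Omega \to X$.
Put $L:=\ker(\Sym^2\sE_1 \to \sE_2)$, so that $c_1(L)=\eta-2\delta$ by \eqref{eq:c1}.
We have $\sO(\wt{X})=\sO(2) \otimes L^{-1}$, hence $\sO(T)=\sO(1) \otimes L$.
This gives an exact sequence
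$0 \to L^{-1} \to \sE_1 \to t^*\sO(1) \to 0$ on $\Omega$. Therefore
\[ t^*h=2\eta-3\delta \equiv \delta \pmod 2. \]

For a closed point $\zeta \in \Omega$, intersecting its line with $X$ gives
$u_*\varpi^*[\zeta]+t_*[\zeta]=\deg(\zeta)h^n$.
Thus, modulo $2\CH_0(X)+\Z h^n$, we have
\[
\rho_X(\gamma) \equiv t_*(\delta\cdot\gamma) \equiv h\cdot t_*\gamma
\equiv 3h\cdot t_*\gamma = i^*i_*t_*\gamma \equiv 0.
\]
Since $\rho_X(\gamma)$ has even degree and $\deg h^n=3$,
it belongs to $2\CH_0(X)$.
\end{proof}

\begin{theorem}\label{thm:cubic}
Let $X$ be a smooth cubic hypersurface of dimension $\ge 2$ over $k$.
Suppose that $z \in \CH_0(X)$ satisfies $\langle z_E,\beta\rangle=0$
for all $E/k$ and all $\beta \in H^*_\ur(X_E)$.
\begin{enumerate}
\item We have $z \in 2\CH_0(X)$.
\item If $X$ contains a line, then $z=0$.
\end{enumerate}
Consequently, if $X$ contains a line, then $\Tor_\ur(X)=\Tor(X)$,
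and $X$ is universally $\CH_0$-trivial if and only if
$H^*(E) \to H^*_\ur(X_E)$ is surjective for all $E/k$.
\end{theorem}
\begin{proof}
(1) follows from Theorem \ref{thm:detect} and Proposition \ref{prop:cubic}.
If $X$ contains a line, it has a unirational parametrization of degree two.
Hence the zero-cycles of degree zero are killed by $2$ over every extension of $k$
(see \cite{V2}).
In (2) the cycle $z$ is understood to have degree zero,
since the pairing sees the degree only modulo $2$.
Then $z=2z'$ with $\deg z'=0$, so $z=0$.

For the last assertion, fix $x_0 \in X(k)$ and let
$z \in \CH_0(X_{k(X)})$ be the difference of the generic point and $x_0$.
If $z=0$, then $X$ is universally $\CH_0$-trivial,
all unramified classes are constant \cite{Me}, and both orders equal $1$.
If $z \ne 0$, then $\Tor(X)=2$.
Applying (2) over $k(X)$, we find $\beta$ with $\langle z_E,\beta\rangle \ne 0$.
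As $\deg z=0$, the class $\beta$ is not constant,
and neither is its image with coefficients in $\Q/\Z$.
Hence $\Tor_\ur(X)=2$.
\end{proof}

Recall from \cite{K, SY} that the morphisms $T \to X$ of normalized birational motives
form the group $\Chow^\nor_\Z(T,X)=\CH_0(X_{k(T)})/\CH_0(X)$.

\begin{corollary}\label{cor:faithful}
Suppose that $k$ is algebraically closed.
Let $X$ be as in Theorem \ref{thm:cubic},
and let $f : T \to X$ be a correspondence from a smooth projective variety.
The following are equivalent.
\begin{enumerate}
\item $f=0$ in $\Chow^\nor_\Z(T,X)$.
\item Every normalized, birational and motivic functor kills $f$.
\item For every $E/k$, the image of $f^* : H^*_\ur(X_E) \to H^*_\ur(T_E)$
consists of constant classes.
\end{enumerate}
\end{corollary}
\begin{proof}
The functors in (2) factor through $\Chow^\nor_\Z$,
and unramified cohomology over $E$ modulo constants is one of them.
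So (1) $\Rightarrow$ (2) $\Rightarrow$ (3).
Assume (3), and let $y \in \CH_0(T_{k(T)})$ be the difference of
the generic point and a $k$-point.
Then $f_*y$ has degree zero, and
$\langle f_*y,\beta\rangle=\langle y,f^*\beta\rangle=0$
for all $E/k(T)$ and $\beta \in H^*_\ur(X_E)$.
Theorem \ref{thm:cubic} gives $f_*y=0$, which implies (1).
\end{proof}

\begin{example}
Let $X$ be a very general complex cubic threefold.
Its unramified cohomology over $\C$ vanishes in positive degrees \cite{CV},
while $\Tor(X)=2$ by Engel, de Gaay Fortman and Schreieder \cite{EGS}.
Taking for $f$ the identity, we see that one cannot restrict to $E=k$
in Corollary \ref{cor:faithful} (3).
\end{example}

\begin{example}
For a smooth complex cubic fourfold,
unramified cohomology of degree $\le 3$ is universally trivial \cite{ACP, V1}.
Such a fourfold therefore fails to be universally $\CH_0$-trivial exactly when
it acquires a non-constant unramified symbol of degree $\ge 4$ over some field.
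\end{example}

For a curve, $\rho_X(\delta)$ is the anticanonical class,
which need not be divisible by $2$. So the following remains open.

\begin{problem}
Does Theorem \ref{thm:detect} hold without the term $\Im(\rho_X)$?
Is there an analogue for odd primes?
\end{problem}

\section{Degenerations}\label{sect:deg}

The argument of this section is modelled on the separation of real components
by signatures and by unramified classes \cite{Ma, CP},
with constant symbols in place of the powers of $(-1)$.
For curves over complete discretely valued fields,
Harbater, Hartmann and Krashen \cite{HHK} proved local-global principles
that need no such factor.

\begin{setting}
Let $k$ be algebraically closed.
Cohomology now has coefficients in $\Z/m \cong \mu_m$.
We put $K:=\bigcup_e k(t_1,t_2,\dots)((\pi^{1/e}))$.
This henselian field of rank one contains an algebraic closure of $k((\pi))$.
For a finitely generated extension $E/K$,
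let $\Val(E)$ be the set of valuations of $E$ extending that of $K$.
It is compact and Hausdorff for the topology generated by
the sets $\{v(f)>0\}$ and $\{v(f) \ge 0\}$.
We write $E_v$ for the henselization at $v$.
A class in $H^*(E)$ is \emph{locally trivial} if it vanishes over every $E_v$.
We put $\tau_N:=(t_1,\dots,t_N)$.
\end{setting}

\subsection{A partition of unity}
In this subsection we only use that the $t_i$ are units.
Hence the lemmas also apply to any tail of the sequence $(t_i)$.

\begin{lemma}\label{lem:nbhd}
Let $v \in \Val(E)$, let $E' \subset E_v$ be finite over $E$,
and let $\Omega \subset \Val(E')$ be an open neighborhood of
the induced valuation $w$.
Then there are $f_0 \in E'$ and an open neighborhood $O$ of $v$
with the following property.
Each $v' \in O$ has an extension $w' \in \Omega$ with $E'_{w'}=E_{v'}$ and
$w'(f_0)>0$, and $f_0$ has negative value at all other extensions of $v'$.
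\end{lemma}
\begin{proof}
By the Chinese remainder theorem, there is $y \in E'$ which reduces to $1$ at $w$
and to $0$ at the other extensions of $v$.
Its characteristic polynomial is $v$-integral and reduces to $T^{l-1}(T-1)$,
where $l=[E':E]$.
This is an open condition on $v$.
Any $v'$ satisfying it has exactly one extension $w'$ at which $y$ reduces to $1$.
We have $E'_{w'}=E_{v'}$, and $y$ reduces to $0$ at the other extensions.
To obtain $O$, remove from this open set the image of the compact set
$\{w' \notin \Omega \mid w'(y-1)>0\}$. Take $f_0:=(1-y)/y$.
\end{proof}

\begin{lemma}\label{lem:partition}
Suppose given, for each $v \in \Val(E)$, a finite extension $E' \subset E_v$ of $E$
and elements $f_1,\dots,f_r \in E'$ of positive value in $E_v$.
Put $W:=\{w \in \Val(E') \mid w(f_l) \ge 0 \text{ for all } l\}$.
Then there are finitely many of these pairs $(E_j,W_j)$, an integer $N$,
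and classes $\lambda_j \in H^N(E_j)$ such that
$\lambda_j$ vanishes over $E_{j,w}$ for all $w \notin W_j$,
and $\tau_N-\sum_j\cores_{E_j/E}\lambda_j$ is locally trivial.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:nbhd} with
$\Omega=\{w \mid w(f_l)>0 \text{ for all } l\}$ to get $f_0$ and $O$.
For a unit $t$, the class $(t+f^m)$ equals $(t)$ over $E'_w$ if $w(f)>0$,
and vanishes over $E'_w$ if $w(f)<0$.
Hence, for any indices $i_0,\dots,i_r$, the symbol
\[ \nu:=(t_{i_0}+f_0^m,\dots,t_{i_r}+f_r^m) \]
vanishes outside $W$, and $\cores\nu=(t_{i_0},\dots,t_{i_r})$
over $E_{v'}$ for all $v' \in O$.
Finitely many $O_j$ cover $\Val(E)$.
Use for them consecutive disjoint blocks of indices, with symbols $\tau^{(j)}$.
Then $\prod_j(\tau^{(j)}-\cores\nu_j)$ is locally trivial.
Expand this product and apply the projection formula.
\end{proof}

\begin{lemma}\label{lem:lg}
If $\theta \in H^*(E)$ is locally trivial,
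then $\tau_N \cup \theta=0$ for large $N$.
\end{lemma}
\begin{proof}
We use induction on the transcendence degree of $E/K$.
If it is zero, then $E=E_v$.

Suppose first that $E=E_1(x)$.
Let $y$ be a closed point of $\A^1_{E_1}$ and $\bar{v} \in \Val(E_1(y))$.
The field $E_1(y)_{\bar{v}}((s))$, where $s$ is a parameter at $y$,
is henselian for the composite valuation $v$, so it contains $E_v$.
Thus the residues of $\theta$ are locally trivial.
By induction, $\tau_N \cup \theta$ has no residues on $\A^1$ for large $N$,
so it comes from $E_1$.
It is locally trivial over $E_1$, by the same embedding with $y=0$.
We conclude by induction, using the indices beyond $N$.

In general $E$ is finite over a field $E_0=E_1(x)$.
For $v \in \Val(E_0)$, the class $\theta$ vanishes on
$E \otimes_{E_0} E_{0,v}$, hence on $E \otimes_{E_0} E'$
for some finite $E' \subset E_{0,v}$.
By Lemma \ref{lem:partition} and the previous case,
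$\tau_N$ is a sum of corestrictions from such fields $E'$ for large $N$.
The projection formula gives $\tau_N \cup \theta=0$.
\end{proof}

\subsection{Lifting unramified classes}

\begin{theorem}\label{thm:lift}
Let $\sV$ be a regular scheme, flat and projective over $k[[\pi]]$,
whose geometric generic fibre $X$ is a variety.
Suppose that the reduced special fibre $\bigcup_j Y_j$ has simple normal crossings
and that $Y_0$ has multiplicity one.
Let $i>0$, and let $\beta_j \in H^i_\ur(Y_j)$ be classes
which have the same values at common points.
Then the order of $\beta_0$ divides $\Tor_\ur(X)$.
\end{theorem}
\begin{proof}
Put $E:=K(X)$, and write $\beta(y)$ for the value at a point $y$ of the special fibre.
Let $v$ be a valuation in $\Val(E)$, or in $\Val(E')$ for a finite extension $E'$,
with centre $y$ on $\sV$.
We define $s_v \in H^i(E_v)$ by mapping $\beta(y)$ to the residue field of $v$
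and lifting it to the henselian valuation ring $\sO_v^h$.

\emph{Step 1: charts.}
A \emph{chart} is a connected affine \'etale $\sV$-scheme $U$
with a class $\wt{\beta} \in H^i_\et(U)$
whose value at each point of the special fibre is the one induced by $\beta$.
If a henselian valuation ring as above maps to $U$ over $\sV$,
then $\wt{\beta}$ pulls back to the class $s$.
Every $y$ lifts to a chart with the same residue field.
Indeed, extend $\beta(y)$ to a class $\wt{\beta}$ on a Nisnevich neighborhood $U$.
For each $Y_j$ through $y$, the class $\wt{\beta}-\beta_j$ vanishes on
the henselization of $Y_j$ at $y$.
After refining $U$ it vanishes at the generic points of $U \times_\sV Y_j$,
hence at all points.
In particular, every $\sO_v^h$ maps to a chart.

\emph{Step 2: a chart is valid on a larger set.}
Fix $v \in \Val(E)$ and a chart to which $\sO_v^h$ maps.
Let $a_1,\dots,a_r$ generate the $k[[\pi]]$-algebra $\sO(U)$,
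and put $E':=E(a_1,\dots,a_r) \subset E_v$. We set
\begin{align*}
G&:=\{w \in \Val(E') \mid \wt{\beta}=s_w \text{ over } E'_w\}, \\
W_e&:=\{w \in \Val(E') \mid w(\pi a_l^e) \ge 0 \text{ for all } l\}.
\end{align*}
We claim $W_e \subset G$ for large $e$.

The set $G$ is open.
Indeed, for $w \in G$ choose a chart $(U',\wt{\beta}')$ for $w$.
Then $\wt{\beta}=\wt{\beta}'$ over a finite extension $E'' \subset E'_w$
containing the image of $\sO(U')$.
Apply Lemma \ref{lem:nbhd} to the open set of valuations of $E''$
that are non-negative on $\sO(U')$.

The $W_e$ are closed and decreasing.
By compactness it remains to show that every $w \in \bigcap_e W_e$ lies in $G$.
The ring $\{a \mid w(\pi a^e) \ge 0 \text{ for all } e \ge 1\}$
defines a coarsening $w_1 \in \Val(E')$ of $w$, and it contains $\sO(U)$.
So $\wt{\beta}=s_{w_1}$ over $E'_{w_1} \subset E'_w$.
The localization of $\sO_w^h$ corresponding to $w_1$ is henselian,
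and it maps to any chart $(U',\wt{\beta}')$ for $w$.
Hence $s_{w_1}=\wt{\beta}'=s_w$ over $E'_w$. This proves the claim.

\emph{Step 3: gluing.}
Apply Lemma \ref{lem:partition} with $f_l=\pi a_l^e$, and put
\[ \theta:=\sum_j\cores_{E_j/E}(\lambda_j \cup \wt{\beta}_j) \in H^{N+i}(E), \]
where $\wt{\beta}_j$ is the class of the $j$-th chart.
By Step 2 and the projection formula,
\begin{equation}\label{eq:local}
\theta=\tau_N \cup s_v \quad \text{over } E_v \quad \text{for all } v \in \Val(E).
\end{equation}
Let $Z \subset X_K$ be a prime divisor and $\bar{v} \in \Val(K(Z))$.
For the composite valuation $v$ we have $\sO_v^h \subset K(Z)_{\bar{v}}[[s]]$.
So \eqref{eq:local} shows that the residue of $\theta$ along $Z$ is locally trivial.
By Lemma \ref{lem:lg}, after multiplying $\theta$ by further classes $(t_l)$
and increasing $N$, we may assume $\theta \in H^{N+i}_\ur(X_K)$.

\emph{Step 4: the order.}
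Choose a section of $\sV$ through a smooth closed point of the special fibre,
and let $x \in X(K)$ be the resulting point.
Local parameters at $x$ embed $E$ in $K((x_1))\cdots((x_d))$.
This field contains $E_v$ for a valuation $v$ centred at that closed point.
As $H^i(k)=0$, we have $s_v=0$, and hence $\theta(x)=0$.
So the order of $\theta$ modulo constant classes is the order of $\theta$.

Since $Y_0$ has multiplicity one, there is also a valuation $v$
centred at the generic point of $Y_0$, with residue field $k(Y_0)(t_1,t_2,\dots)$.
The cohomology of this field injects into that of $E_v$.
Taking residues at the $t_l$ shows that
$\tau_N \cup \beta_0$ has the same order as $\beta_0$.
By \eqref{eq:local}, this order divides that of $\theta$.
\end{proof}

\begin{corollary}\label{cor:hyp}
Let $X \subset \P^{n+1}_\C$ be a very general hypersurface of degree $d$,
with $n \ge 3$, and let $2 \le m \le d-\log_2n$.
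Then $m$ divides $\Tor_\ur(X)$.
\end{corollary}
\begin{proof}
In the proof of \cite[Theorem 1.1]{S}, Schreieder constructs
an integral hypersurface $Z=\{F=0\} \subset \P^{n+1}_\C$ of degree
$d_0 \le m+\lceil\log_2n\rceil$
and an unramified class $\beta_0$ of positive degree and of order $m$
on its function field.
On a resolution of $Z$, this class vanishes at all points lying over
the complement of $Z^\circ:=Z_{\mathrm{sm}} \setminus \{x_0=0\}$.
(This property is independent of the resolution, since points of a smooth variety
lift to any proper modification without extension of the residue field.)

Consider the family $x_0^{d-d_0}F+\pi G=0$ over $\C[[\pi]]$, with $G$ very general.
By Hironaka's theorem it has a model $\sV$ as in Theorem \ref{thm:lift},
which is unchanged on the generic fibre and along $Z^\circ$.
The strict transform $Y_0$ of $Z$ has multiplicity one,
and it meets the other components only over $Z \setminus Z^\circ$.
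So Theorem \ref{thm:lift} applies to $(\beta_0,0,\dots,0)$.
The coefficients of the equation of the generic fibre are
algebraically independent over $\Q$.
Hence a suitable field isomorphism $\ol{\C((\pi))} \cong \C$
identifies the geometric generic fibre with $X$.
\end{proof}

\end{document}
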